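\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Algebraic parabolic germs]{The embedding problem for algebraic parabolic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which parabolic germs of algebraic functions embed in a holomorphic flow: they are the ones that an algebraic change of coordinate turns into a translation. For every other algebraic germ, and for every meromorphic function that is not a M\"obius map, we show that the iterative logarithm satisfies no algebraic differential equation with convergent coefficients.
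\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One of the oldest questions of iteration theory is whether a given map is the time-one map of a flow. For holomorphic germs, the question is particularly delicate when the germ is \emph{parabolic} (of multiplier $1$); i.e.
\begin{equation*}
f(z)=z+az^{p+1}+\cdots\in\C\{z\},\qquad p\geq 1,\ a\neq 0.
\end{equation*}
Such a germ is the time-one map of a unique formal vector field $\hat v(z)\,\partial/\partial z$ with $\hat v(z)=az^{p+1}+\cdots$. The series $\hat v$ is the \emph{iterative logarithm} of $f$, and $f$ is called \emph{embeddable} if $\hat v$ converges. The embedding problem, studied by Erd\H{o}s and Jabotinsky \cite{EJ} and by Baker \cite{Ba1}, asks which functions have this property. \'Ecalle and Voronin \cite{Ec,Vo} showed that $f$ is embeddable precisely when its $2p$ horn maps are translations. However, horn maps are transcendental objects, and one cannot read this condition off a formula for $f$.

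For single-valued functions, the answer has been known since 1964. Szekeres \cite{Sz} and Baker \cite{Ba2} proved that the M\"obius maps $z/(1-az)$ are the only embeddable functions meromorphic in $\C$ (further non-embeddable functions are given in \cite{Ba3}). This is an instance of a local-to-global principle. The Fatou coordinates of a globally defined map can be continued by the dynamics, so a condition on the horn maps constrains the whole map. Lomonaco and Mukherjee \cite{LM} used this idea to show that a unicritical polynomial is determined by its parabolic germ (for related results, see \cite{IM,ACE,CL}). Our purpose is to carry the idea over to multi-valued maps, and thereby to solve the embedding problem for algebraic functions.

We call a germ $f$ \emph{algebraic} if $P(z,f(z))=0$ for some irreducible polynomial $P\in\C[X,Y]$. The total degree of $P$ is the \emph{degree} of $f$. In this class there are many embeddable germs. Indeed, the germ
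$$\tau_p(z):=\frac{z}{(1+z^p)^{1/p}}$$
is the translation by $1$ in the coordinate $z^{-p}$, and we may conjugate it by any invertible algebraic germ. The question is whether there are other examples, and to our knowledge it has remained open. The classical argument does not apply. When one continues a Fatou coordinate by a multi-valued map, each step may create new branch points and new sheets, and the result may have infinitely many branches.

There is also a finer version of the problem. The series $\hat v$ is \emph{differentially algebraic} over a ring $A$ if $Q(\hat v,\hat v',\dots,\hat v^{(r)})=0$ for some non-zero polynomial $Q$ with coefficients in $A$, and \emph{differentially transcendental} over $A$ otherwise. Following Ritt \cite{Ri}, Becker and Bergweiler \cite{BB} proved differential transcendence over $\C(z)$ for the Fatou coordinates of rational maps of degree at least two. Aschenbrenner and Bergweiler \cite{AB} proved that the iterative logarithm of a non-linear entire function is differentially transcendental over the ring of entire functions. Over $\C\{z\}$, where the statement contains non-embeddability, they obtained it under an additional hypothesis on $f$.

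Our main result answers both questions for all algebraic germs.

\begin{theorem}[Embeddable Algebraic Germs]\label{main}
For an algebraic parabolic germ $f(z)=z+az^{p+1}+\cdots$, the following are equivalent.
\begin{enumerate}
\item $f$ is embeddable.
\item The iterative logarithm of $f$ is differentially algebraic over $\C\{z\}$.
\item At least one of the $2p$ horn maps of $f$ is a translation.
\item There is an invertible algebraic germ $\phi$ fixing $0$ with $\phi\circ f=\tau_p\circ\phi$.
\item The degrees of the iterates $f^{\circ n}$, $n\geq 1$, are bounded.
\end{enumerate}
\end{theorem}

The theorem gives obstructions that can be checked by hand. Let $\beta(f)$ be the residue of $dz/\hat v(z)$ at $0$, which is a formal conjugacy invariant.

\begin{corollary}\label{cor}
Let $f$ be an algebraic parabolic germ with irreducible polynomial $P$. If $\beta(f)\neq0$ or $\deg_XP\neq\deg_YP$, then no horn map of $f$ is a translation. In particular, for $\beta\neq 0$ the time-one map of $\frac{z^{p+1}}{1+\beta z^p}\frac{\partial}{\partial z}$ is not conformally conjugate to any algebraic germ.
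\end{corollary}

For example, $z\sqrt{1+z}$ is not embeddable. Two further results come out of the proof. The first removes the additional hypothesis from the theorem of Aschenbrenner and Bergweiler, and allows poles.

\begin{theorem}[Meromorphic Functions]\label{mero}
Let $f$ be meromorphic in $\C$ with a parabolic germ at $0$. If $f$ is not a M\"obius map, then its iterative logarithm is differentially transcendental over $\C\{z\}$.
\end{theorem}

The second says that a solution of an algebraic difference equation of any order is algebraic as soon as it converges at infinity. This is elementary when the equation can be solved rationally for its first or last term, but we make no such assumption.

\begin{theorem}[Convergent Solutions of Difference Equations]\label{difference}
Let $y$ be a convergent Puiseux series in $1/\zeta$. If $y$ is transcendental over $\C(\zeta)$, then the series $y(\zeta+n)$, $n\in\Z$, are algebraically independent over $\C(\zeta)$.
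\end{theorem}

Theorem \ref{main} implies that an algebraic germ which is conformally conjugate to $\tau_p$ is algebraically conjugate to it. We do not decide whether the same is true for two arbitrary algebraic parabolic germs.

In Section \ref{prelim}, we collect the facts about Fatou coordinates and horn maps that will be needed. Section \ref{fields} deals with the multi-valuedness. There we show that a solution of an algebraic difference equation which is single-valued far to the left and far to the right has only finitely many branches. The theorems are proved in Section \ref{proofs}. The main step is Lemma \ref{localglobal}, which turns one trivial horn map into an algebraic identity. Lemmas \ref{binary} and \ref{nolog} then show that a differential equation for $\hat v$ forces the horn maps to be trivial.

\section{Preliminaries}\label{prelim}

Let $f(z)=z+az^{p+1}+\cdots$ be a parabolic germ. The material of this section is standard, and can be found in \cite{Ec,Ma,Vo} (see also \cite[\S 10]{Mi} and \cite{Sa}).

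The formal primitive $\hat\Phi\in\beta(f)\log z+z^{-p}\,\C[[z]]$ of $1/\hat v$ satisfies $\hat\Phi\circ f=\hat\Phi+1$. A punctured neighborhood of $0$ is covered by $p$ attracting and $p$ repelling petals, which alternate around the origin. On each of them there is a \emph{Fatou coordinate}; i.e. a univalent solution of $\Phi\circ f=\Phi+1$, which is asymptotic to $\hat\Phi$ up to an additive constant. We write $\Phi^+$ in the attracting case and $\Phi^-$ in the repelling case. For a large integer $R$, the inverse $\Psi^\pm$ of $\Phi^\pm$ is defined and univalent on the sector
$$S^\pm:=\{\zeta\in\C:\ \pm\re\zeta>R-|\im\zeta|\}.$$
There it satisfies
\begin{equation}\label{psi}
\Psi^\pm(\zeta+1)=f(\Psi^\pm(\zeta)),\qquad |\Psi^\pm(\zeta)|\asymp|\zeta|^{-1/p},
\end{equation}
the first relation holding whenever $\zeta$ and $\zeta+1$ lie in $S^\pm$. Note that $S^++1\subset S^+$ and $S^--1\subset S^-$. We are free to increase $R$, so the images of the maps $\Psi^\pm$ may be assumed to lie in any given disk about $0$.

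Adjacent petals overlap in $2p$ regions. On each of them, the change of coordinates $\Phi^+\circ\Psi^-$ extends to a holomorphic function $H$ on an upper or a lower half-plane, with $H(\zeta+1)=H(\zeta)+1$. These are the \emph{horn maps} of $f$. Passing from $f$ to $\overline{f(\bar z)}$ exchanges upper and lower horn maps, and affects none of our hypotheses or conclusions. So whenever we consider a single horn map, we will assume that it is an upper one. After adding a constant to $\Phi^+$, we have $H(\zeta)=\zeta+o(1)$ as $\im\zeta\to+\infty$, and
\begin{equation}\label{horn}
\Psi^-=\Psi^+\circ H\quad\text{on}\quad V:=\{\im\zeta>R'+|\re\zeta|\}
\end{equation}
for some $R'\geq R$. We define the germ $h(w)=w+O(w^2)$ by $h(e^{2\pi i\zeta})=e^{2\pi iH(\zeta)}$. Thus the horn map is a translation if and only if $h(w)=w$.

The formal iterates $f^{t}:=\exp(t\hat v\,\partial/\partial z)$, $t\in\C$, are power series whose coefficients are polynomials in $t$. The germ $f$ is embeddable if and only if all the series $f^t$ converge \cite{EJ}, and if and only if all its horn maps are translations \cite{Ec,Vo}.

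Finally, the series $\hat v$ is $p$-summable, and its sums on the petals are the functions $v^\pm:=1/(\Phi^\pm)'$. In other words, $v^\pm$ has $\hat v$ as its Gevrey asymptotic expansion of order $1/p$ on a sector of opening larger than $\pi/p$. Such expansions are compatible with sums, products and derivatives, and by Watson's lemma they determine the function. Hence we have the following.
\begin{itemize}
\item[(S)] Let $Q$ be a differential polynomial with coefficients in $\C\{z\}$. On each petal, $Q(v^\pm)$ is asymptotic to $Q(\hat v)$. Moreover, $Q(v^\pm)\equiv0$ if and only if $Q(\hat v)=0$.
\end{itemize}

\section{Fields of translates}\label{fields}

Suppose that $y$ satisfies an algebraic difference equation, and that we continue it analytically around a loop. If $y$ is single-valued far to the left and far to the right, then only finitely many of the translates $y(\zeta+n)$ are changed. We will see that all the monodromies with this property, taken together, produce only finitely many branches.

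The underlying algebraic fact is a version for fields of a lemma of Willis \cite{Wi}. He proved that, in a totally disconnected locally compact group with an automorphism, the elements whose orbit spends all but a finite time in a given compact open subgroup form a relatively compact set. The connection between his theory and difference fields is due to Chatzidakis and Hrushovski \cite{CH}. We give a direct proof of the statement that we need.

\begin{lemma}[Finite Orbits]\label{orbits}
Let $F=\C(y_n:n\in\Z)$ be a field with a $\C$-automorphism $\alpha$ such that $\alpha(y_n)=y_{n+1}$. Suppose that $y_0\notin\C$, and that the $y_n$ are algebraically dependent over $\C$.
\begin{enumerate}
\item There is $r\geq1$ such that $F$ is algebraic over $F_n:=\C(y_n,\dots,y_{n+r-1})$ for every $n\in\Z$.
\item Let $G$ be the group of $\C$-automorphisms of an algebraic closure $\overline F$ that fix all but finitely many of the $y_n$. Then the orbit $Gy_0$ is finite.
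\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $r$ be the least integer such that $y_0,\dots,y_r$ are algebraically dependent. Applying powers of $\alpha$, we see that any $r$ consecutive terms of the sequence are independent, while any $r+1$ consecutive terms are dependent. So $y_{n-1}$ and $y_{n+r}$ are algebraic over $F_n$, and the claim follows by induction.

(2) Extend $\alpha$ to an automorphism of $\overline F$, and set
$$G_n:=\{g\in G:\ g(y_j)=y_j\text{ for all }j<n\}.$$
Then $G_{n+1}\subset G_n$, $\ \alpha G_n\alpha^{-1}=G_{n+1}$, and $G=\bigcup_{n}G_n$. Since $G_n$ fixes $F_{n-r}$ pointwise, all its orbits in $\overline F$ are finite. In particular $G_1$, which is the stabilizer of $y_0$ in $G_0$, has finite index in $G_0$. Let us write
$$G_0=G_1g_1\cup\dots\cup G_1g_s,$$
and choose $N\geq1$ such that each $g_i$ fixes $y_j$ for all $j\geq N$. Conjugating by $\alpha^n$, we obtain
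$$G_n=\bigcup_{i=1}^s G_{n+1}\,\alpha^ng_i\alpha^{-n},$$
where $\alpha^ng_i\alpha^{-n}$ fixes $y_j$ for all $j\geq N+n$. If $n\leq-N$, then these elements fix $y_0$, and so $G_ny_0=G_{n+1}y_0$. Therefore $Gy_0=G_{1-N}\,y_0$, which is a finite set.
\end{proof}

We write $\M(U)$ for the field of meromorphic functions on a domain $U$. For a positive integer $R$, consider the domains
$$\HH:=\{\im\zeta>R\},\qquad \Pi:=\{\re\zeta<-R\}\cup\HH\cup\{\re\zeta>R\}.$$
If $y\in\M(\Pi)$, then the translates $y_n(\zeta):=y(\zeta+n)$ generate a subfield $F$ of $\M(\HH)$, on which translation by $1$ acts as an automorphism $\alpha$.

\begin{lemma}[Finitely Many Branches]\label{branches}
Let $y\in\M(\Pi)$ be non-constant, and suppose that the $y_n$ are algebraically dependent over $\C$. Then $y$ satisfies an equation
$$y^d+c_1y^{d-1}+\dots+c_d=0,$$
where each $c_i$ is meromorphic in the whole plane and algebraic over $F$.
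\end{lemma}

\begin{proof}
Let $B:=\HH\cap\{|\re\zeta|<1\}$. For every domain $U\supset B$, we regard $\M(U)$ as a subfield of $\M(B)$ by restriction. All algebraic closures will be taken inside a fixed algebraic closure of $\M(B)$. For $m\geq1$, put
$$M_m:=\M(\{|\re\zeta|<m\}).$$
These fields decrease with $m$, and their intersection is $\M(\C)$.

If $|n|\geq m+R$, then translation by $n$ maps the strip $\{|\re\zeta|<m\}$ into $\Pi$, and hence $y_n\in M_m$. In particular $F_{m+R}\subset M_m$. By Lemma \ref{orbits}(1), we have $\overline F=\overline{F_{m+R}}\subset\overline{M_m}$. So $y_0$ is algebraic over $M_m$. Let $q_m$ be its monic minimal polynomial over this field.

Every root of $q_m$ is of the form $\sigma(y_0)$, where $\sigma$ is an automorphism of $\overline{M_m}$ over $M_m$. As $\sigma$ fixes $F_{m+R}$ pointwise, it maps $\overline F$ onto itself. It also fixes $y_n$ for all $|n|\geq m+R$. Hence the restriction of $\sigma$ to $\overline F$ belongs to the group $G$ of Lemma \ref{orbits}. Thus the roots of $q_m$, which are simple, lie in the finite set $Gy_0\subset\overline F$.

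It follows that the coefficients of $q_m$ lie in $\overline F$, and that $\deg q_m$ is bounded independently of $m$. Since $M_{m+1}\subset M_m$, the polynomial $q_m$ divides $q_{m+1}$. So the sequence $(q_m)$ is eventually constant, and the coefficients of its final value belong to $\bigcap_mM_m=\M(\C)$.
\end{proof}

\section{Proofs of the Theorems}\label{proofs}

We begin with the local-to-global principle. In order to cover Theorems \ref{main} and \ref{difference} at once, we state it for a germ $f$ that need not be algebraic.

\begin{lemma}[From One Horn Map to an Algebraic Identity]\label{localglobal}
Let $f$ be a parabolic germ, and suppose that one horn map $\Phi^+\circ\Psi^-$ of $f$ is a translation. Let $u$ be a non-constant meromorphic germ at $0$ such that the germs $u\circ f^{\circ n}$, $n\geq0$, are algebraically dependent over $\C$. Then $u\circ\Psi^+$ is an algebraic function.
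\end{lemma}

\begin{proof}
We normalize the horn map to be the identity, and take $R$ so large that $u$ is meromorphic on the images of $\Psi^\pm$. By \eqref{horn} and the identity theorem, $\Psi^-$ and $\Psi^+$ agree on the upper component of $S^-\cap S^+$. Since $\HH\subset S^-\cup S^+$, we obtain a non-constant function $y\in\M(\Pi)$ with
$$y=u\circ\Psi^-\ \text{ on }\{\re\zeta<-R\},\qquad y=u\circ\Psi^+\ \text{ on }\{\re\zeta>R\}.$$
By \eqref{psi}, for each fixed $j\geq0$ and for $|\zeta|$ large, we have
\begin{equation}\label{shift}
\begin{aligned}
y(\zeta+j)&=\left(u\circ f^{\circ j}\right)(\Psi^+(\zeta))&&\text{if }\re\zeta>R,\\
y(\zeta-j)&=\left(u\circ f^{\circ(-j)}\right)(\Psi^-(\zeta))&&\text{if }\re\zeta<-R.
\end{aligned}
\end{equation}
An algebraic relation between the germs $u\circ f^{\circ n}$ therefore gives the same relation between the $y_n$ on an open subset of $\HH$, and hence on $\HH$. So Lemma \ref{branches} applies. It remains to show that each of the coefficients $c=c_i\in\M(\C)$ in that lemma is a rational function.

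Put $N:=R+1$. As $c$ is algebraic over $F_N=\C(y_N,\dots,y_{N+r-1})$, it satisfies an equation
$$c^{\,l}+e_1c^{\,l-1}+\dots+e_l=0,\qquad e_1,\dots,e_l\in F_N.$$
The elements of $F_N$ are meromorphic on $\HH\cup\{\re\zeta>-1\}$, and the equation persists on this domain. By \eqref{shift}, there are meromorphic germs $\tilde e_k$ at $0$ such that $e_k(\zeta)=\tilde e_k(\Psi^+(\zeta+N))$ when $\re\zeta\geq0$ and $|\zeta|$ is large. In view of the estimate in \eqref{psi}, the $e_k$ are bounded there by a power of $|\zeta|$. Hence so is $c$.

The same argument, with the field $\C(y_{-N-r+1},\dots,y_{-N})$ and the second line of \eqref{shift}, bounds $c$ by a power of $|\zeta|$ when $\re\zeta\leq0$ and $|\zeta|$ is large. Therefore $c$ is rational, and $y$ is algebraic over $\C(\zeta)$.
\end{proof}

We now turn to differential equations. The horn maps that appear in the next lemma are those of the germs which \'Ecalle calls binary, and the lemma is a variant of Casale's classification \cite{Ca} of the germs that satisfy a differential equation in the sense of Malgrange's Galois theory. We include a proof in the form that we will use.

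\begin{lemma}[Horn Maps and Differential Equations]\label{binary}
Let $f$ be a parabolic germ whose iterative logarithm is differentially algebraic over $\C\{z\}$. Then every horn map of $f$ satisfies
$$h(w)^k=\frac{w^k}{1-bw^k}$$
for some $k\geq1$ and $b\in\C$.
\end{lemma}

\begin{proof}
Let $L\subset\C((z))$ be the differential field generated by $\C\{z\}$ and $\hat v$. We extend $d/dz$ to a derivation $\partial$ of $L[[w]]$, acting term by term, by the rule
$$\partial w=2\pi i\,w/\hat v.$$
Let $\mathcal H$ be the set of series $g\in w+w^2\C[[w]]$ for which there is an automorphism $\sigma$ of the ring $L[[w]]$ that commutes with $\partial$, fixes $\C\{z\}$ pointwise, and sends $w$ to $g(w)$. Ring automorphisms of $L[[w]]$ preserve the maximal ideal, so they are $w$-adically continuous. It follows that $\mathcal H$ is a group under composition. For $c\in\C^*$, the substitution $w\mapsto cw$ commutes with $\partial$, so $\mathcal H$ is invariant under conjugation by linear maps. Finally, applying $\sigma$ to the relation $\hat v\,\partial w=2\pi iw$, we find that
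\begin{equation}\label{J}
\sigma(\hat v)=\hat v\,J_g(w),\qquad\text{where }\ J_g(w):=\frac{g(w)}{w\,g'(w)}.
\end{equation}

\smallskip
\noindent\textbf{Step 1: the horn map $h$ belongs to $\mathcal H$.}
Let $Q$ be any differential polynomial over $\C\{z\}$ with $Q(\hat v)=0$. We claim that $Q(\hat vJ_h(w))=0$ in $L[[w]]$.

On $\Psi^-(V)$, put $\omega:=e^{2\pi i\Phi^-}$. Then $\omega'=2\pi i\,\omega/v^-$, and differentiating the relation $\Phi^+=H\circ\Phi^-$ gives $v^+=v^-J_h(\omega)$. By the chain rule, there is an identity
$$Q\left(vJ_h(w)\right)=\sum_{j=1}^sA_j(v)B_j(w)=\sum_{n\geq0}C_n(v)\,w^n,$$
which holds both for $(v,w)=(\hat v,w)$ and for $(v,w)=(v^-,\omega)$. Here $B_j\in\C\{w\}$, each $A_j$ is a differential polynomial over $\C\{z\}$ divided by a power of $v$, and each $C_n$ is a $\C$-linear combination of the $A_j$.

Suppose that the claim fails, and let $n$ be the least index with $C_n(\hat v)\neq0$. By (S), we have $Q(v^+)\equiv0$, and $C_j(v^-)\equiv0$ for $j<n$. We let $z=\Psi^-(it)$ with $t\to+\infty$. The $A_j(v^-)$ are then $O(|z|^{-M})$ for some $M$, and we obtain
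$$C_n(v^-)=O\left(|z|^{-M}|\omega|\right).$$
As $|z|\asymp t^{-1/p}$ and $|\omega|=e^{-2\pi t}$, the right side is smaller than every power of $|z|$. This is impossible, because $C_n(v^-)$ is asymptotic to the non-zero Laurent series $C_n(\hat v)$. The claim is proved.

By the claim, $\hat v\mapsto\hat vJ_h(w)$ defines a differential homomorphism $\iota$ from the differential $\C\{z\}$-algebra generated by $\hat v$ to $L[[w]]$. We have $\iota(x)\equiv x$ modulo $w$, so $\iota$ sends non-zero elements to units and extends to $L$. Set
$$\sigma\Big(\sum x_nw^n\Big):=\sum\iota(x_n)\,h(w)^n.$$
This is an automorphism of $L[[w]]$, since it induces the identity on each quotient $(w^n)/(w^{n+1})$. It commutes with $\partial$ on $L$ by construction, and
$$\sigma(\partial w)=\frac{2\pi i\,h(w)}{\hat vJ_h(w)}=\frac{2\pi i\,w\,h'(w)}{\hat v}=\partial\left(h(w)\right).$$
Hence $h\in\mathcal H$.

\smallskip
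\noindent\textbf{Step 2: only finitely many orders occur in $\mathcal H$.}
We say that $g$ has order $k$ if $g(w)=w+bw^{k+1}+\cdots$ with $b\neq0$. In this case, $J_g(w)=1-kbw^k+\cdots$.

Among the non-zero differential polynomials over $\C\{z\}$ that vanish at $\hat v$, choose $Q(Y,\dots,Y^{(r)})$ with $r$ minimal, and then with minimal degree in $Y^{(r)}$. Put $a_j:=(\partial Q/\partial Y^{(j)})(\hat v)\in L$. By minimality, $a_r\neq0$. If $g\in\mathcal H$ has order $k$, then $Q(\hat vJ_g(w))=0$ by \eqref{J}. The terms of degree $k$ in $w$ give
$$\sum_{j=0}^ra_j\,w^{-k}\,\partial^j(\hat v\,w^k)=0.$$
The left side is a polynomial in $k$ with coefficients in $L$. It has degree $r$, with leading coefficient $a_r\hat v\,(2\pi i/\hat v)^r\neq0$. So there are at most $r$ possible values of $k$.

\smallskip
\noindent\textbf{Step 3: conclusion.}
We may assume that $h$ is not the identity. The commutator of two series of different orders $k$ and $l$ has order $k+l$. Taking $l$ to be the largest order in $\mathcal H$, we see that all non-trivial elements of $\mathcal H$ have the same order $k$.

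Let $c:=2^{1/k}$. The elements $h(h(w))$ and $c^{-1}h(cw)$ of $\mathcal H$ have the same coefficient of $w^{k+1}$, so they are equal. The iterative logarithm $\xi$ of $h$ therefore satisfies $2\xi(w)=c^{-1}\xi(cw)$, which forces $\xi(w)=b'w^{k+1}$ for some $b'\in\C^*$. The time-one map of $b'w^{k+1}\partial/\partial w$ satisfies $h(w)^k=w^k/(1-kb'w^k)$.
\end{proof}

For $b\neq0$, such a horn map $H$ has logarithmic singularities in the plane. Our last lemma shows that this cannot happen for the germs that interest us.

\begin{lemma}[No Logarithmic Singularities]\label{nolog}
Let $f$ be a parabolic germ which is algebraic, or which extends meromorphically to $\C$. If a horn map of $f$ is such that $h(w)^k$ is a rational function for some $k\geq1$, then $h(w)=w$.
\end{lemma}

\begin{proof}
Write $h(w)^k=w^k\rho(w)$ with $\rho(0)=1$, so that
$$H(\zeta)=\zeta+\frac1{2\pi ik}\log\rho(e^{2\pi i\zeta}).$$
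Suppose that $\rho$ is not constant. Then it has a zero and a pole, and at least one of them is a point $e^{2\pi is}\in\C^*$. The function $H$ can be continued along every path that avoids the zeros and poles of $\rho(e^{2\pi i\zeta})$. Let $\Gamma$ be such a path which starts at a point $\zeta_1\in V$, runs to a point $\zeta_0$ near $s$, and then goes around a small circle centered at $s$ infinitely many times. We choose the direction so that each turn adds a positive rational number $\delta$ to $H$.

Along $\Gamma$, the function $\re\zeta$ is bounded above and $\re H$ is bounded below. So for a large integer $N$, the functions
$$X(\zeta):=\Psi^-(\zeta-N),\qquad Y(\zeta):=\Psi^+(H(\zeta)+N)$$
can be continued along all of $\Gamma$. At the successive returns to $\zeta_0$, the function $X$ takes one and the same value. On the other hand, $Y$ takes the values $\Psi^+(H(\zeta_0)+N+m\delta)$, $m\geq0$, and these are distinct because $\Psi^+$ is univalent.

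Near $\zeta_1$, it follows from \eqref{psi} and \eqref{horn} that each of the non-constant functions
$$X=\Psi^-(\zeta-N),\ \dots,\ \Psi^-(\zeta)=\Psi^+(H(\zeta)),\ \dots,\ \Psi^+(H(\zeta)+N)=Y$$
is obtained from the preceding one by applying $f$. We now distinguish the two cases.

If $f$ is algebraic, then $Y$ is algebraic over $\C(X)$. Thus $A(X,Y)=0$ near $\zeta_1$, where $A$ is an irreducible polynomial involving the second variable, and this relation persists along $\Gamma$. But the polynomial $A(X(\zeta_0),\cdot)$ is not identically zero, so it cannot have infinitely many roots.

If $f$ is meromorphic in $\C$, then $f^{\circ 2N}\circ X$ is a single-valued meromorphic function on the half-plane $\{\re\zeta<N-R\}$ minus a closed countable set. After a small perturbation, $\Gamma$ avoids this set. Then $Y=f^{\circ2N}\circ X$ along $\Gamma$, so $Y$ takes a single value at $\zeta_0$.

Both cases are contradictory. Hence $\rho\equiv1$, and $h(w)=w$.
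\end{proof}

The results announced in the introduction can now be assembled.

\begin{proof}[Proof of Theorem \ref{main}]
The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) follows from Lemmas \ref{binary} and \ref{nolog}.

\smallskip
\noindent\textbf{(3)$\Rightarrow$(4).} The germs $z$ and $f(z)$ are algebraically dependent, so Lemma \ref{localglobal} applies with $u(z)=z$. Hence $\Psi^+$ is algebraic, and so is its inverse $\Phi^+$. On a sector contained in the attracting petal, $\Phi^+$ is therefore the sum of a convergent Puiseux series. It is also asymptotic to $\hat\Phi$, up to a constant. Comparing the two expansions, we see that $\beta(f)=0$ and that only integral powers of $z$ occur.

Thus $\Phi^+$ extends to an algebraic meromorphic germ $\Phi$ with a pole of order $p$ at the origin, and $\Phi\circ f=\Phi+1$ holds near $0$. Any branch $\phi$ of $\Phi^{-1/p}$ is an invertible algebraic germ with $\phi^{-p}\circ f=\phi^{-p}+1$. Since $f'(0)=1$, this means that $\phi\circ f=\tau_p\circ\phi$.

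\smallskip
\noindent\textbf{(4)$\Rightarrow$(5).} Put $\Phi:=\phi^{-p}$, so that $\Phi\circ f^{\circ n}=\Phi+n$. Let $d_1:=[\C(z,\Phi):\C(\Phi)]$ and $d_2:=[\C(z,\Phi):\C(z)]$. Composition with $f^{\circ n}$ is an isomorphism from $\C(z,\Phi)$ onto $\C(f^{\circ n},\Phi)$, which maps $\C(\Phi)$ onto itself and $\C(z)$ onto $\C(f^{\circ n})$. So $f^{\circ n}$ has degree $d_1$ over $\C(\Phi)$, and $\Phi$ has degree $d_2$ over $\C(f^{\circ n})$. Consequently, the irreducible polynomial of $f^{\circ n}$ has degree at most $d_1d_2$ in each variable.

\smallskip
\noindent\textbf{(5)$\Rightarrow$(1).} Let $D$ bound the degrees. Consider the formal series $z^i\,(f^t(z))^j$, for $0\leq i,j\leq D$. They are linearly dependent over $\C$ if and only if all the maximal minors of their matrix of coefficients vanish. These minors are polynomials in $t$. They vanish at every positive integer, and hence identically. So each $f^t$ is an algebraic power series, and therefore converges. Thus $f$ is embeddable.
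\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that some horn map of $f$ is a translation. In the proof of Theorem \ref{main}, we saw that $\beta(f)=0$, and that there is an algebraic germ $\Phi$ with $\Phi\circ f=\Phi+1$. Let $K:=\C(z,f,\Phi)$. The fields $\C(z,\Phi)$ and $\C(f,\Phi)$ both have degree $d_1$ over $\C(\Phi)$, so $K$ has the same degree over each of them. They have degree $d_2$ over $\C(z)$ and $\C(f)$ respectively. Hence $[K:\C(z)]=[K:\C(f)]$. Dividing by $[K:\C(z,f)]$, we get $\deg_YP=\deg_XP$.

The time-one map in the last assertion is embeddable and has residue $\beta\neq0$. Both properties are preserved by conformal conjugacy, and we have just shown that no algebraic germ has them both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mero}]
Suppose that $\hat v$ is differentially algebraic over $\C\{z\}$. By Lemmas \ref{binary} and \ref{nolog}, every horn map of $f$ is a translation, so $f$ is embeddable. According to Baker \cite{Ba2}, a function meromorphic in $\C$ with an embeddable parabolic germ at $0$ is of the form $z/(1-az)$.
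\end{proof}

\begin{proof}[Proof of Theorem \ref{difference}]
Write $y(\zeta)=u(\zeta^{-1/p})$, where $u$ is a non-constant meromorphic germ at $0$. Suppose that the translates $y_n(\zeta)=y(\zeta+n)$ are algebraically dependent over $\C(\zeta)$. As this field is invariant under translation, the argument of Lemma \ref{orbits}(1) shows that $\C(\zeta)(y_n:n\in\Z)$ has finite transcendence degree over $\C(\zeta)$, and hence over $\C$. So the $y_n$ with $n\geq0$ are algebraically dependent over $\C$.

We have $y_n(\zeta)=(u\circ\tau_p^{\circ n})(\zeta^{-1/p})$, so the germs $u\circ\tau_p^{\circ n}$ are algebraically dependent too. All horn maps of $\tau_p$ are translations, and the branches of $\zeta^{-1/p}$ are its inverse attracting Fatou coordinates. By Lemma \ref{localglobal}, $y$ is algebraic over $\C(\zeta)$, contrary to the hypothesis.
\end{proof}

\end{document}
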